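\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sF}{\widetilde{\mathfrak{F}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
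\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Saturated special fiber ring of licci ideals]{Multiplicity of the saturated special fiber ring of licci ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an ideal of any height in a polynomial ring in $d$ variables, joined to a complete intersection by homogeneous links. Under a condition weaker than $G_d$, we express the multiplicity of the saturated special fiber ring of $I$ by a closed formula in the degrees of the links. If $I$ is level and generated in one degree, the formula is always an upper bound, and it is attained exactly when our condition holds. This extends the theorem of Cid-Ruiz and Mukundan on Gorenstein ideals of height three and determines precisely when their formula is valid. We give applications to $j$-multiplicities and rational maps.
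\end{abstract}

\maketitle

\section{Introduction}

Bus\'e, Cid-Ruiz and D'Andrea \cite{BCD} attached the \emph{saturated special fiber ring} to the base ideal of a rational map. Its multiplicity is the degree of the map times the degree of the image. Under the condition $G_d$, this number was computed by Cid-Ruiz \cite{CR1} for perfect ideals of height two and by Cid-Ruiz and Mukundan \cite{CM} for Gorenstein ideals of height three. The remaining projective degrees of both families were found in \cite{CR2}. Cid-Ruiz, Polini and Ulrich \cite[\S4]{CPU} then showed by semicontinuity that, without $G_d$, these formulas are still upper bounds. All of these formulas rest on a structure theorem for the resolution. For more general ideals, the related Hilbert series of residual intersections can be expressed through those of the powers or of the Koszul homology of the ideal \cite{CEU,CNT}, which must then be computed.

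The two families above are \emph{licci}, that is, they lie in the linkage class of a complete intersection. Here we treat homogeneously licci ideals of every height, with linkage in place of a structure theorem, and we decide when the bound is attained.

\medskip

Let $R=\kk[x_1,\dots,x_d]$ and $\mm=(x_1,\dots,x_d)$. We take $\kk$ infinite, since extending the field changes none of our invariants. Let $I\subset R$ be a homogeneous ideal of height $g\ge2$ generated in degrees at most $\delta$, and put
$$
\sF(I)=\bigoplus_{q\ge0}\big[I^q:\mm^\infty\big]_{q\delta},\qquad
e(\sF(I))=\lim_{q\to\infty}\frac{(d-1)!}{q^{d-1}}\dim_\kk[\sF(I)]_q .
$$
Thus $e(\sF(I))$ is the usual multiplicity if $\dim\sF(I)=d$, and is zero otherwise. A basis $f_1,\dots,f_n$ of $[I]_\delta$ defines a map $\cF:\PP^{d-1}\dashrightarrow\PP^{n-1}$ with base locus $X=V(I)$. If $\varphi$ is a presentation matrix of $(f_1,\dots,f_n)$, we consider the closed set
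$$
B=\{y\in\PP^{n-1}\mid y\cdot\varphi(x)=0\text{ for some }x\in X\}.
$$
Recall that $I$ satisfies $G_r$ if $\mu(I_\pp)\le\HT\pp$ for all primes $\pp\supset I$ of height less than $r$. The condition $G_d$ implies $\dim B\le d-2$ (Lemma~\ref{lem_general}).

The ideal $I$ is \emph{homogeneously licci} if there is a chain
\begin{equation}\label{eq_chain}
I=I_0,\ I_1,\ \dots,\ I_\ell=R,\qquad I_k=\fc_k:I_{k-1},\quad I_{k-1}=\fc_k:I_k,
\end{equation}
where $\fc_k$ is generated by a regular sequence of forms of degrees $a_{k,1},\dots,a_{k,g}$. In particular $I_{\ell-1}=\fc_\ell$. Let $\alpha_k$ be the sum and $\pi_k$ the product of these degrees. Define
$$
\delta_1=\delta,\qquad \delta_{2j}=\delta_{2j+1}=\delta_{2j-1}-\alpha_{2j-1}+\alpha_{2j},\qquad
p_k=\prod_{i=1}^g\big(1+(a_{k,i}-\delta_k)t\big),
$$
and
\begin{equation}\label{eq_Lambda}
\Lambda(t)=\sum_{s\ge0}\lambda_st^s=\frac1{1-\delta t}+t^g\sum_{k=1}^{\ell}\frac{(-1)^k\pi_k}{1-\delta_kt}\cdot
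\frac{\prod_{j<k,\ j\text{ even}}\,p_j}{\prod_{j\le k,\ j\text{ odd}}\,p_j}.
\end{equation}
For part of the results we use the following numerical condition:
\begin{equation}\tag{P}\label{P}
\text{all the last shifts in the minimal free resolution of $R/I$ exceed $(g-1)\delta$.}
\end{equation}
It holds automatically if $I$ is licci, generated in degree $\delta$, and either level (for instance Gorenstein) or of height two; see Remark~\ref{rem_facts}. Our main result is the following.

\begin{headthm}\label{thmA}
Let $I\subset R$ be a homogeneously licci ideal of height $g\ge2$ generated in degrees at most $\delta$, and let $\Lambda$ be the series of any chain \eqref{eq_chain}.
\begin{enumerate}[\rm(i)]
\item If $\dim B\le d-2$, for example if $I$ satisfies $G_d$, then $e(\sF(I))=\lambda_{d-1}$.
\item If \eqref{P} holds, then $e(\sF(I))\le\lambda_{d-1}$, with equality if and only if $\dim B\le d-2$.
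\item Assume \eqref{P}, and let $\fa$ be generated by $d-1$ general forms in $[I]_\delta$. If $\HT(I+(\fa:I))\ge d-1$, for example if $I$ satisfies $G_{d-1}$, then
$$
e(\sF(I))=\lambda_{d-1}-\sum_{\pp\supset I,\ \HT\pp=d-1}\length\big((I/\fa)_\pp\big)\,e(R/\pp).
$$
\end{enumerate}
\end{headthm}

Theorem~\ref{thm_all} gives the same statements for all the projective degrees of $\cF$. We do not know whether \eqref{P} can be removed from (ii) and (iii).

\medskip

For Gorenstein ideals of height three we obtain the following.

\begin{headcor}\label{corB}
Let $I\subset R$ be a Gorenstein ideal of height three, minimally generated by $n$ forms of the same degree, and let $D$ be the degree of its syzygies. Then
$$
e(\sF(I))\le D^{d-1}\sum_{i=0}^{\lfloor\frac{n-d}{2}\rfloor}\binom{n-2-2i}{d-2},
$$
with equality if and only if $\dim B\le d-2$. If $I$ satisfies $G_{d-1}$, the difference of the two sides is the sum in Theorem~\ref{thmA}(iii).
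\end{headcor}

Equality under $G_d$ is \cite[Theorem A]{CM}, and the inequality is in \cite{CPU}. To our knowledge, the criterion for equality and the correction term are new even in this case. Example~\ref{ex_notG} shows that equality can hold when $G_d$ fails.

The second consequence concerns $j$-multiplicities and birationality.

\begin{headcor}\label{corC}
Let $I\subset R$ be a level, homogeneously licci ideal of height $g\ge2$ generated in degree $\delta$, and let $Y$ be the closure of the image of $\cF$.
\begin{enumerate}[\rm(i)]
\item $j(I)\le\delta\lambda_{d-1}$, with equality if and only if $\dim B\le d-2$.
\item If $\cF$ is generically finite, then $\deg(\cF)\deg(Y)\le\lambda_{d-1}$. Moreover, $\deg(Y)=\lambda_{d-1}$ if and only if $\cF$ is birational onto $Y$ and $\dim B\le d-2$.
\end{enumerate}
\end{headcor}

The proof has two main steps. First we find how the Hilbert series of Koszul homology change under a double link. The reduction modulo $g-1$ linking forms used there goes back to Huneke \cite{Hun}, and is the elementary biliaison of \cite{Har}. Then we deform $I$, using variables of \emph{positive} degree, to an ideal satisfying $G_d$. This is a graded counterpart of the deformations by generic links of Huneke and Ulrich \cite{HU87,HU88}, and it lets us apply a refined B\'ezout theorem. The description of licci ideals through Schubert varieties by Guerrieri, Ni and Weyman \cite{GNW} suggested both the existence of a formula and the condition \eqref{P}, but is not used in the proofs.

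Theorem~\ref{thmA} is proved in Section~\ref{sec_mult}. Section~\ref{sec_app} contains the proofs of the corollaries and two examples.

\section{The multiplicity of the saturated special fiber ring}\label{sec_mult}

After some preliminaries, we carry out the two steps in separate subsections and combine them in a third.

\begin{setup}\label{setup}
We keep the notation of the introduction. The ideal $I$ has height $g\ge2$, is generated in degrees at most $\delta$, and comes with a chain \eqref{eq_chain}. We fix $0\le s\le d-1$ and let $\fa$ be generated by $s$ general forms in $[I]_\delta$. The unit ideal has infinite height. We set
$$
\rho_s(I)=\sum_{\pp\supset\fa,\ \pp\not\supset I,\ \HT\pp=s}\length(R_\pp/\fa_\pp)\,e(R/\pp).
$$
\end{setup}

\begin{remark}\label{rem_facts}
We use four results on linkage.
\begin{enumerate}[(a)]
\item \cite{PS} Let $A$ be a regular ring, $J$ a Cohen--Macaulay ideal of pure height $g$, and $\fb\subset J$ an ideal generated by a regular sequence of length $g$. Then $J'=\fb:J$ is Cohen--Macaulay of pure height $g$ or the unit ideal, $J=\fb:J'$, and $J'/\fb\cong\Ext^g_A(A/J,A)$. In the graded case $J'/\fb\cong\Ext^g_A(A/J,A)(-\alpha)$, where $\alpha$ is the sum of the degrees of the sequence.
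\item \cite[Corollary 5.13]{HU87} If $I$ is licci, the largest last shift in the resolution of $R/I$ exceeds $g-1$ times the initial degree of $I$. So \eqref{P} holds if $I$ is level and generated in degree $\delta$. For $g=2$ and $I$ generated in degree $\delta$, it is obvious.
\item (\cite[Theorem 2.17]{HU87}; see \cite[Proposition 2.3]{JM}) Let $J=(\mathbf f)$ be an ideal of height $g$ in a Gorenstein local ring $(A,\mathfrak n)$ with infinite residue field, and let $W$ be a generic matrix with $g$ rows. The \emph{universal link} of $J$ is $(W\mathbf f):J$ in $A[W]_{\mathfrak nA[W]}$. If $J$ is licci, then some iterated universal link of $J$ is the unit ideal.
\item \cite[Theorem 5.3]{HU88} Let $J$ be a licci ideal of height $g$ in a Gorenstein local ring $A$. If $\fb\subsetneq J$ is generated by $s\ge g$ elements and $\HT(\fb:J)\ge s$, then $\operatorname{depth}A/\fb\ge\dim A-s$. By the depth lemma, $J/\fb$ is then a Cohen--Macaulay module of codimension $s$.
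\end{enumerate}
\end{remark}

The next lemma is standard and does not use the chain.

\begin{lemma}\label{lem_general}
\begin{enumerate}[\rm(i)]
\item The minimal primes of $\fa$ not containing $I$ have height $s$. The numbers $\rho_s(I)$ are the projective degrees of $\cF$, and $\rho_{d-1}(I)=e(\sF(I))$.
\item If $I$ satisfies $G_r$ with $r\le d$, then $\HT(I+(\fa:I))\ge\min\{r,s+1\}$.
\item For $s=d-1$, we have $\HT(I+(\fa:I))\ge d$ if and only if $\dim B\le d-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\subset\PP^{d-1}\times\PP^{n-1}$ be defined by $y\cdot\varphi(x)=0$. Its fiber over $x\in\PP^{d-1}$ is a projective space of dimension $\mu(I_x)-1$. It contains the closure $\Gamma$ of the graph of $\cF$ and agrees with $\Gamma$ away from $X$. The generators of $\fa$ are general hyperplanes of $\PP^{n-1}$. If $L$ is their intersection, then $P\cap(\PP^{d-1}\times L)$ projects onto $V(\fa:I)$.

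(i) The hyperplanes cut $\Gamma$ properly, and no component of the intersection lies over $X$. Away from $X$ the intersection is $V(\fa)$, a complete intersection in a smooth variety. This proves the first two claims. Hence $\rho_{d-1}(I)$ equals $\deg(\cF)\deg(Y)$ if $\cF$ is generically finite, and is zero otherwise. The same holds for $e(\sF(I))$ by \cite[Theorem 2.4]{BCD} and the finiteness of $\sF(I)$ over $\kk[f_1,\dots,f_n]$.

(ii) For $j\le r$, the set $X_j=\{x\in X\mid\mu(I_x)\ge j\}$ has codimension at least $j$. So the part of $P$ over $X\setminus X_r$ has dimension at most $d-2$, and it meets $\PP^{d-1}\times L$ in dimension at most $d-2-s$.

(iii) Both conditions say that $L\cap B=\emptyset$.
\end{proof}

\subsection{Koszul homology and linkage}

For a finitely generated graded $R$-module $M$, let $\kappa(M)\in\mathbb Z[z^{\pm1}]$ be $(1-z)^d$ times its Hilbert series. Let $A$ be a graded quotient of $R$, and let $J\subseteq A$ be generated by forms $\mathbf h=h_1,\dots,h_r$ of degrees $b_1,\dots,b_r$. Write $Z_j$ and $H_j$ for the cycles and the homology of the Koszul complex $K_\bullet(\mathbf h;A)$, and put
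$$
\cH_J(z,w)=\frac{\sum_j(-w)^j\kappa(Z_j)}{\prod_i(1-wz^{b_i})},\qquad
\cG_J(z,w)=\frac{\sum_j(-w)^j\kappa(H_j)}{\prod_i(1-wz^{b_i})}.
$$

\begin{lemma}\label{lem_series}
\begin{enumerate}[\rm(i)]
\item $(1-w)\cH_J=\kappa(A)-w\,\cG_J$, and both series are independent of $\mathbf h$.
\item If $J\subseteq R$ and $A=R/(c_1,\dots,c_m)$ for a regular sequence of forms $c_i\in J$, then $\cG_{JA}=\cG_J\prod_i(1-wz^{\deg c_i})$.
\item If $J,J'\subseteq A$ and $J\cong J'(-c)$ as graded modules, then $\cH_J(z,w)=\cH_{J'}(z,wz^c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\kappa(H_j)=\kappa(Z_j)+\kappa(Z_{j+1})-\kappa(K_{j+1})$ and $Z_0=K_0$. Summing with the weights $(-w)^j$ gives $\cG_J=\cH_J+(\kappa(A)-\cH_J)/w$. Adjoining a redundant generator of degree $b$ replaces $H_j$ by $H_j\oplus H_{j-1}(-b)$, so it does not change $\cG_J$.

(ii) This follows from $H_j(c_1,\dots,c_m,\mathbf h;R)\cong H_j(\mathbf h;A)$.

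(iii) Generate $J'$ by the images $\mathbf h'$ of $\mathbf h$. The module $Z_j$ is the kernel of $\bigwedge^jA^r\to\bigwedge^{j-1}A^r\otimes J$, so it depends only on the module $J$ and its generators. Thus $Z_j(\mathbf h)\cong Z_j(\mathbf h')(-jc)$.
\end{proof}

If $\fc\subset R$ is generated by a regular sequence of forms of degrees $a_1,\dots,a_g$, we write $P_\fc(z,w)=\prod_i(1-wz^{a_i})$ and $\alpha(\fc)=\sum_ia_i$. The following proposition gives an invariant shared by all the links of an ideal.

\begin{proposition}\label{prop_link}
Let $J\subset R$ be a homogeneous ideal. For a homogeneous complete intersection $\fc\subseteq J$ of height $g$, put
$$
\cE_\fc(z,w)=\frac{w}{1-w}\big(P_\fc(z,1)-P_\fc(z,w)\,\cG_{\fc:J}(z,w)\big).
$$
Then $\cE_\fc(z,wz^{-\alpha(\fc)})$ does not depend on $\fc$.
\end{proposition}

\begin{proof}
Suppose first that $\fc=(c_1,\dots,c_{g-1},f)$ and $\fc'=(c_1,\dots,c_{g-1},f')$. Let $A=R/(c_1,\dots,c_{g-1})$, let $Q$ be its total ring of fractions, and let $a=\deg f$. Since $f\in J$ is regular on $A$, we have $(\fc:J)A=f\cdot(A:_QJA)$, and likewise for $f'$. Therefore $(\fc:J)A\cong(\fc':J)A(-c)$ with $c=\alpha(\fc)-\alpha(\fc')$.

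By Lemma~\ref{lem_series}(i),(ii) and the equality $(1-z^a)\kappa(A)=P_\fc(z,1)$,
$$
(1-wz^a)\,\cH_{(\fc:J)A}=\frac{(1-wz^a)\kappa(A)-wP_\fc(z,w)\,\cG_{\fc:J}}{1-w}=\kappa(A)+\cE_\fc(z,w).
$$
The same holds for $\fc'$. Now Lemma~\ref{lem_series}(iii) gives $\cE_\fc(z,w)=\cE_{\fc'}(z,wz^c)$, as required.

In general, suppose that the two regular sequences share their first $r<g$ members. Delete the $(r+1)$-st member from each. The associated primes of the two resulting ideals have height $g-1$, so some form of positive degree in $J$ avoids all of them. Put this form in the $(r+1)$-st place of both sequences. By the first case the two series do not change, and the sequences now share $r+1$ members. We conclude by induction.
\end{proof}

\begin{proposition}\label{prop_H}
Assume Setup~\ref{setup}, and put $P_k=P_{\fc_k}$ and $w_k=wz^{\delta-\delta_k}$. Then
$$
\cH_I(z,w)=\frac1{1-w}+\sum_{k=1}^\ell(-1)^k\,\frac{w_kP_k(z,1)}{1-w_k}\cdot
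\frac{\prod_{j<k,\ j\text{ even}}P_j(z,w_j)}{\prod_{j\le k,\ j\text{ odd}}P_j(z,w_j)}.
$$
\end{proposition}

\begin{proof}
Put $\Theta_k=\frac{w}{1-w}\cG_{I_k}$, so that $\cH_I=\frac1{1-w}-\Theta_0$. The series $\cG$ vanishes for the unit ideal and equals $P_\fc(z,1)/P_\fc(z,w)$ for a complete intersection $\fc$. This settles the cases $\ell=0$ and $\ell=1$. For $\ell\ge2$, apply Proposition~\ref{prop_link} to $\fc_1,\fc_2\subseteq I_1$. As $w_2=wz^{\alpha_1-\alpha_2}$, we get
$$
P_1(z,w)\,\Theta_0(z,w)=\frac{wP_1(z,1)}{1-w}-\frac{w_2P_2(z,1)}{1-w_2}+P_2(z,w_2)\,\Theta_2(z,w_2).
$$
Since $w_3=w_2$, the formula follows by induction on $\ell$.
\end{proof}

We now read off the projective degrees. The complex used for this is the approximation complex of \cite{HSV} tensored with a Koszul complex, as in \cite{Has}.

\begin{proposition}\label{prop_equal}
Assume Setup~\ref{setup}. If $\HT(I+(\fa:I))\ge s+1$, then $\rho_s(I)=\lambda_s$.
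\end{proposition}

\begin{proof}
Let $C_q(z)$ be the coefficient of $w^q$ in $F(z,w)=(1-wz^\delta)^s\cH_I(z,w)$. We fix $q\gg0$ and compute the behavior of $C_q$ near $z=1$ in two ways.

Let $h_1,\dots,h_r$ generate $I$, with degrees $b_i$. Let $S=R[T_1,\dots,T_r]$, where $T_i$ has bidegree $(b_i,1)$. The approximation complex $\mathcal Z$ has terms $Z_j\otimes_RS$, with $Z_j$ in second degree $j$. It is a differential graded subalgebra of $K_\bullet(T_1,\dots,T_r;S)$, and $H_0(\mathcal Z)=\Sym(I)$. Lift the generators $u_1,\dots,u_s$ of $\fa$ to elements $\gamma_1,\dots,\gamma_s\in S$ of bidegree $(\delta,1)$, and put $\mathcal D=\mathcal Z\otimes_SK_\bullet(\gamma;S)$. Writing a subscript $q$ for the part of second degree $q$, we have
$$
C_q(z)=\sum_i(-1)^i\kappa\big(H_i(\mathcal D)_q\big).
$$
Each $H_i(\mathcal D)$ is a finitely generated module over $H_0(\mathcal D)=\Sym(I/\fa)$. Hence $\fa:I$ annihilates $H_i(\mathcal D)_q$ for $q\gg0$.

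By the hypothesis and Lemma~\ref{lem_general}(i), $\HT(\fa:I)\ge s$, and the primes of height $s$ containing $\fa:I$ are those in the definition of $\rho_s(I)$. Let $\pp$ be one of them. Over $R_\pp$ we can change generators so that $\mathbf h=1,0,\dots,0$. Then $\mathcal Z_\pp$ is the Koszul complex on $T_2,\dots,T_r$, and $\mathcal D_\pp$ has the homology of $K_\bullet(u_1T_1,\dots,u_sT_1;R_\pp[T_1])$. For $q\ge s$, the part of degree $q$ of this complex resolves $R_\pp/\fa_\pp$. The associativity formula gives
\begin{equation}\label{eq_Cq}
C_q(z)\equiv\rho_s(I)(1-z)^s\pmod{(1-z)^{s+1}}.
\end{equation}

Now let $z=e^{-\epsilon}$, with $\epsilon>0$ small. For $q$ larger than the degree of $F$ in $w$, the number $C_q(z)$ is minus the sum of the residues of $Fw^{-q-1}\,dw$ at the points $w=z^{-b_i}$. Substitute $w=e^{-\epsilon(u-\delta)}$. For a fixed large radius $N$ and all small $\epsilon$, we obtain
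$$
C_q(e^{-\epsilon})=\frac{\epsilon}{2\pi\sqrt{-1}}\oint_{|u|=N}F\big(e^{-\epsilon},e^{-\epsilon(u-\delta)}\big)\,e^{q\epsilon(u-\delta)}\,du .
$$
As $\epsilon\to0$, we have $(1-w_kz^a)/\epsilon\to u+a-\delta_k$ uniformly on the circle, and $P_k(z,1)/\epsilon^g\to\pi_k$. In each summand of Proposition~\ref{prop_H}, the denominator has one more factor $P_j(z,w_j)$ than the numerator. It follows that $\epsilon\,\cH_I\to u^{-1}\Lambda(1/u)$ uniformly. Hence
$$
\lim_{\epsilon\to0}\epsilon^{-s}C_q(e^{-\epsilon})=\frac1{2\pi\sqrt{-1}}\oint_{|u|=N}u^{s-1}\Lambda(1/u)\,du=\lambda_s .
$$
By \eqref{eq_Cq}, the limit is also $\rho_s(I)$.
\end{proof}

We record a recursion that is immediate from \eqref{eq_Lambda}. If $\ell\ge2$ and $\Lambda'$ is the series of the chain $I_2,\dots,I_\ell$ formed with $\delta_2$ in place of $\delta$, then
\begin{equation}\label{eq_rec}
\Lambda=\frac{p_1-\pi_1t^g}{(1-\delta t)p_1}+\frac{\pi_2t^g-p_2}{(1-\delta_2t)p_1}+\frac{p_2}{p_1}\Lambda'.
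\end{equation}
In particular, $\Lambda=\Lambda'$ if $\fc_1$ and $\fc_2$ are both generated in degree $\delta$.

\subsection{A positively graded deformation}

Let $J$ be a Cohen--Macaulay ideal of pure height $g$ in a regular ring $A$. For a prime $\qq\supset J$, let $\tau(J_\qq)=\mu(\Ext^g_A(A/J,A)_\qq)$ be the type. We call $\qq$ \emph{bad for $J$} if
$$
\mu(J_\qq)>\HT\qq\qquad\text{or}\qquad\tau(J_\qq)>\max\{1,\HT\qq-g\}.
$$

\begin{lemma}\label{lem_bad}
\begin{enumerate}[\rm(i)]
\item If $J$ has bad primes, then only finitely many of them have the least possible height.
\item Let $\mathbf h$ be a sequence in $J$ that generates an ideal of height $g$, and let $W$ be a generic matrix with $g$ rows. Put $\fb=(W\mathbf h)$ and $J'=\fb:JA[W]$. Let $Q$ be bad for $J'$, and assume that $\mathbf h$ generates $J$ locally at $\qq=Q\cap A$. Then $\qq$ is bad for $J$.
\end{enumerate}
\end{lemma}

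\begin{proof}
(i) Let $c$ be the least height. Consider the closed set where $\mu>c$ or $\tau>\max\{1,c-g\}$. Each of its primes of height at most $c$ is bad. So the bad primes of height $c$ are among its generic points.

(ii) The entries of $W\mathbf h$ form a regular sequence. If $J\not\subset\qq$, then $J'_Q=\fb_Q$ is a complete intersection and $Q$ is not bad. So $J\subset\qq$. Suppose that $\qq$ is not bad, and put $\nu=\mu(J_\qq)\le\HT\qq$.

In a basis of $J\otimes k(\qq)$, the generators of $\fb$ are the rows of a generic $g\times\nu$ matrix with entries in $k(\qq)[W]$. Let $r$ be the rank of this matrix at $Q$. By the height formula for generic determinantal ideals and Remark~\ref{rem_facts}(a),
$$
\HT Q\ge\HT\qq+(g-r)(\nu-r),\qquad \tau(J'_Q)=\mu\big((JA[W]/\fb)_Q\big)=\nu-r .
$$
If $r=g$, then $\nu-r\le\HT\qq-g$. If $r<g$, then $\nu-r\le\HT Q-\HT\qq$. In both cases $1\le\tau(J'_Q)\le\HT Q-g$. Using Remark~\ref{rem_facts}(a) again,
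$$
\mu(J'_Q)\le g+\tau(J_\qq)\le g+\max\{1,\HT\qq-g\}\le\HT Q .
$$
So $Q$ is not bad, a contradiction.
\end{proof}

\begin{proposition}\label{prop_def}
Assume Setup~\ref{setup} and \eqref{P}. There are a field $K\supseteq\kk$, a standard graded ring $\tR=K[x_1,\dots,x_d,v_1,\dots,v_m]$, and a homogeneous ideal $\tI\subset\tR$ generated in degrees at most $\delta$, such that:
\begin{enumerate}[\rm(i)]
\item $\mathbf v=v_1,\dots,v_m$ is regular on $\tR/\tI$, and the image of $\tI$ modulo $\mathbf v$ is $IK[x_1,\dots,x_d]$;
\item $\tI$ is joined to $I\tR$ by an even number of links, each given by $g$ forms of degree $\delta$;
\item $\tI$ satisfies $G_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $I$ is a complete intersection, take $\tI=I$. Assume that it is not.

\emph{The construction.} Starting from $(A_0,J_0)=(R,I)$, we build homogeneous ideals $J_i$ in positively graded polynomial rings $A_i$ over fields. At each step we choose forms $\mathbf h$ in $J_i$ of degrees at most $\delta$. We take a generic matrix $W$ with $g$ rows, graded by $\deg W_{jl}=\delta-\deg h_l$. We obtain $A_{i+1}$ from $A_i[W]$ by moving the variables of degree zero into the ground field, which is a localization. Finally we put
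$$
\fb_{i+1}=(W\mathbf h),\qquad J_{i+1}=\fb_{i+1}:J_iA_{i+1}.
$$

Let $i$ be even, and assume inductively that $J_i$ has the graded Betti numbers of $I$. Choose for $\mathbf h$ a basis of $[J_i]_\delta$. It generates $J_i$ locally at every prime not containing $\mm$, so it generates an ideal of height $g$. Since $J_i$ is not a complete intersection, $J_{i+1}$ is proper. By Remark~\ref{rem_facts}(a) and \eqref{P}, the module $J_{i+1}/\fb_{i+1}$ is generated in degrees less than $g\delta-(g-1)\delta=\delta$. So $J_{i+1}$ is generated by the $g$ generators $\mathbf b$ of $\fb_{i+1}$ and by forms $\mathbf h'$ of degrees less than $\delta$.

In the next step, choose $\mathbf h=(\mathbf b,\mathbf h')$. Then $\fb_{i+2}=(U\mathbf b+V\mathbf h')$, where $U$ is invertible over the new ground field and the entries of $V$ are variables of positive degree. We claim that these variables are regular on $A_{i+2}/J_{i+2}$, and that $J_{i+2}$ reduces modulo $V$ to the extension of $J_i$.

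Indeed, $\fb_{i+2}$ reduces to $\fb_{i+1}$. So the image of $J_{i+2}$ contains $\fb_{i+1}$ and is contained in $\fb_{i+1}:J_{i+1}=J_i$, all ideals being extended to the new field. In particular the image has height $g$. As $A_{i+2}/J_{i+2}$ is Cohen--Macaulay, the variables $V$ are regular on it. By Remark~\ref{rem_facts}(a), the Hilbert series of $A_{i+2}/J_{i+2}$ and $A_i/J_i$ have the same numerator, since both ideals are linked to $J_{i+1}$ by $g$ forms of degree $\delta$. So the image is all of $J_i$. This proves the claim, and shows that $J_{i+2}$ has the graded Betti numbers of $I$.

\emph{Removal of the bad primes.} Let $c_i$ be the minimum of $d$ and the heights of the bad primes of $J_i$. A prime of height less than $d$ does not contain $\mm$. So, by Lemma~\ref{lem_bad}(ii), a bad prime of $J_{i+1}$ of height less than $d$ contracts to a bad prime of $J_i$. Hence $c_i\le c_{i+1}$.

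Suppose that $c_i=c<d$ for all $i\ge i_0$. For such $i$, every bad prime of $J_{i+1}$ of height $c$ is extended from a bad prime of $J_i$ of height $c$. By Lemma~\ref{lem_bad}(i), there is a prime $\qq\subset A_{i_0}$ such that $\qq A_i$ is bad for $J_i$ for all $i\ge i_0$. The localizations of the $J_i$ at these primes are the iterated universal links of $(J_{i_0})_\qq$, and none is the unit ideal. But $(J_{i_0})_\qq$ is licci: localize the chain that joins $J_{i_0}$ to the unit ideal through $I$, and stop at the first ideal that becomes the unit ideal. This contradicts Remark~\ref{rem_facts}(c).

Hence $c_i=d$ for some even $i$, and $J_i$ satisfies $G_d$. Finally, replace each variable of $A_i$ of degree $b$, other than the $x_j$, by the $b$-th power of a variable $v_l$ of degree one. This is a finite free graded extension $A_i\subset\tR$. It preserves heights, local numbers of generators, regular sequences and colon ideals. So $\tI=J_i\tR$ has the required properties.
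\end{proof}

\subsection{The computation of the multiplicity}

We need the refined B\'ezout theorem \cite[\S12.3]{Ful} in the following form.

\begin{lemma}\label{lem_bezout}
Let $\tR=R[v_1,\dots,v_m]$ be standard graded, and let $M$ be a graded Cohen--Macaulay $\tR$-module of codimension $s\le d-1$. Then the minimal primes of the $R$-module $N=M/\mathbf vM$ have height at most $s$, and
$$
e(M)\ge\sum_{\HT\pp=s}\length(N_\pp)\,e(R/\pp)+\sum_{\HT\pp<s}e(R/\pp),
$$
where $\pp$ runs over these primes. Equality holds if they all have height $s$.
\end{lemma}

\begin{proof}
Let $C_0$ be the cycle of $M$. Obtain $C_j$ from $C_{j-1}$ by keeping each component on which $v_j$ vanishes, and replacing every other component by the divisor of $v_j$ on it. Then $C_j$ is an effective cycle of total degree $e(M)$. Its support is that of $M/(v_1,\dots,v_j)M$, and its components are cones of dimension at least $d+m-s-j\ge1$. So each minimal prime $\pp$ of $N$ has height at most $s$ and occurs in $C_m$ with positive coefficient.

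If $\HT\pp=s$, then $\mathbf v$ is a system of parameters of the Cohen--Macaulay module $M_{(\pp,\mathbf v)}$, hence a regular sequence on it. Locally at $(\pp,\mathbf v)$, the cycle $C_j$ is therefore the cycle of $M/(v_1,\dots,v_j)M$ for every $j$. So the coefficient of $\pp$ in $C_m$ is $\length(N_\pp)$. If all the minimal primes have height $s$, then $C_m$ has no other components, for reasons of dimension.
\end{proof}

\begin{theorem}\label{thm_all}
Assume Setup~\ref{setup} and \eqref{P}. Then $\rho_s(I)\le\lambda_s$, with equality if and only if $\HT(I+(\fa:I))\ge s+1$. If $\HT(I+(\fa:I))\ge s$, then
$$
\lambda_s-\rho_s(I)=\sum_{\pp\supset I,\ \HT\pp=s}\length\big((I/\fa)_\pp\big)\,e(R/\pp).
$$
\end{theorem}

\begin{proof}
For $s<g$ this follows from Proposition~\ref{prop_equal}. Let $s\ge g$, and take $\tI\subset\tR$ as in Proposition~\ref{prop_def}. The assertions are unaffected by extending the field, and forms that are general over $\kk$ remain general over $K$. So we may assume $K=\kk$. The map $[\tI]_\delta\to[I]_\delta$ is surjective, so we may also assume that $\fa$ is the image of an ideal $\widetilde\fa$ generated by $s$ general forms in $[\tI]_\delta$.

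By Proposition~\ref{prop_def}(ii) and \eqref{eq_rec}, the ideal $\tI$ has a chain whose series is again $\Lambda$. Since $\tI$ satisfies $G_d$, Lemma~\ref{lem_general}(ii) gives $\HT(\tI+(\widetilde\fa:\tI))\ge s+1$. Thus $\rho_s(\tI)=\lambda_s$ by Proposition~\ref{prop_equal}, and $\HT(\widetilde\fa:\tI)\ge s$ by Lemma~\ref{lem_general}(i).

Put $M=\tI/\widetilde\fa$. Then $M/\mathbf vM=I/\fa$ by Proposition~\ref{prop_def}(i). If $M=0$, then $I=\fa$ and $\lambda_s=\rho_s(I)=0$, and we are done. Otherwise $M$ is Cohen--Macaulay of codimension $s$ by Remark~\ref{rem_facts}(d). None of its minimal primes contains $\tI$, so
$$
e(M)=\rho_s(\tI)=\lambda_s .
$$

Apply Lemma~\ref{lem_bezout} to $M$. By Lemma~\ref{lem_general}(i), the minimal primes of $I/\fa$ that do not contain $I$ have height $s$, and together they contribute exactly $\rho_s(I)$. Every minimal prime containing $I$ contributes a positive amount, and such a prime exists if and only if $\HT(I+(\fa:I))\le s$. This proves the inequality and its strictness in that case. If $\HT(I+(\fa:I))\ge s$, then all the minimal primes have height $s$, and the equality in Lemma~\ref{lem_bezout} gives the remaining assertions.
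\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $s=d-1$ and use Lemma~\ref{lem_general}. Part (i) is then Proposition~\ref{prop_equal}, and parts (ii) and (iii) are Theorem~\ref{thm_all}.
\end{proof}

\section{Some applications}\label{sec_app}

We begin with Gorenstein ideals of height three. The chain we use is the classical one of Watanabe \cite{Wat}.

\begin{proof}[Proof of Corollary~\ref{corB}]
By \cite{BE}, $n$ is odd, the generators have degree $\delta=\frac12(n-1)D$, and the last shift is $2\delta+D$. So \eqref{P} holds. We show by induction on $n$ that $I$ has a chain whose series is
$$
\Lambda_n=1+Dt\sum_{i=0}^{(n-3)/2}(1+Dt)^{n-2-2i}.
$$
The coefficient of $t^{d-1}$ in $\Lambda_n$ is the bound in the statement, so Theorem~\ref{thmA} then finishes the proof. For $n=3$, the chain $I,R$ gives $1+Dt+D^2t^2=\Lambda_3$.

Let $n\ge5$ and $\delta'=\delta-D$. We use Remark~\ref{rem_facts}(a) throughout. Let $\fc_1$ be generated by three general forms in $[I]_\delta$. Then $I_1=\fc_1:I=(\fc_1,h)$ with $\deg h=\delta'$. Two general linear combinations of the generators of $\fc_1$ form a regular sequence together with $h$. Let $\fc_2$ be the ideal of this sequence, and let $I_2=\fc_2:I_1$.

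The module $I_2/\fc_2\cong(I/\fc_1)(D)$ is minimally generated by $n-3$ elements of degree $\delta'$. The module $I_1/\fc_2$ is cyclic and generated in degree $\delta$, so $I_2$ is Gorenstein with last shift $\delta+\delta'$. By self-duality of the resolution, a minimal generator of $I_2$ of degree $\delta$ would yield a first syzygy of degree $\delta'$. This is impossible, because $\delta'$ is the initial degree of $I_2$. So $I_2$ is minimally generated by $n-2$ forms of degree $\delta'=\frac12(n-3)D$, and the inductive hypothesis applies to it with the same $D$.

Here $\delta_2=\delta'$, $p_1=1$, $p_2=(1+Dt)^2$ and $\pi_2=\delta^2\delta'$. Moreover,
$$
p_2-\pi_2t^3=(1-\delta't)\big(1+(\delta+D)t+\delta^2t^2\big).
$$
Thus \eqref{eq_rec} gives $\Lambda=(1+Dt)^2\Lambda_{n-2}-Dt=\Lambda_n$.
\end{proof}

\begin{example}\label{ex_notG}
Let $d=n=7$, and let $\varphi$ be an alternating $7\times7$ matrix of forms of degree $D$. Choose its upper left $6\times6$ block general in the variables $x_1,\dots,x_4$, and its last column general in all the variables. Let $I$ be the ideal of $6\times6$ Pfaffians, and let $Z=V(x_1,\dots,x_4)\subset\PP^6$.

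At a point outside $Z$, the value of $\varphi$ ranges over all alternating matrices as the coefficients vary. So, outside $Z$, the locus of corank at least $3$ has codimension $3$, and the locus of corank at least $5$, whose expected codimension is $10$, is empty. Hence $I$ is Gorenstein of height three, and $X\setminus Z$ contributes to $B$ a set of dimension at most $3+2=5$.

On the plane $Z$ the block vanishes, and the last column vanishes nowhere. Thus $\varphi$ has rank two along $Z$, and $y\cdot\varphi(x)=0$ forces $y_7=0$. We conclude that $\dim B\le5$, so $e(\sF(I))=D^6$ by Corollary~\ref{corB}. On the other hand, $I$ needs five generators at the prime $(x_1,\dots,x_4)$ of height four, so $G_7$ fails.
\end{example}

Next we turn to $j$-multiplicities and rational maps.

\begin{proof}[Proof of Corollary~\ref{corC}]
The condition \eqref{P} holds by Remark~\ref{rem_facts}(b). If $\cF$ is generically finite, then $j(I)=\delta\cdot e(\sF(I))$ and $e(\sF(I))=\deg(\cF)\deg(Y)$ by \cite[Lemma 2.10 and Theorem 2.4]{BCD}. Otherwise the analytic spread of $I$ is less than $d$, and $j(I)=e(\sF(I))=0$. Both parts now follow from Theorem~\ref{thmA}(ii).
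\end{proof}

We close with explicit values for a family of Gorenstein ideals of arbitrary height.

\begin{example}
Let $3\le g<d$ and $D\ge1$, and put $\delta=(g-1)D$ and $\delta'=(g-2)D$. Let $I_2=(h_1,\dots,h_g)$ be a complete intersection of forms of degree $\delta'$. Link it by $\fc_2$, generated by $h_1$ and $g-1$ general forms in $[I_2]_\delta$. The link $I_1$ is generated by $h_1$ and $g$ forms of degree $\delta$. Link $I_1$ by $\fc_1$, generated by $g$ general forms in $[I_1]_\delta$, and call the result $I$.

The module $I_1/\fc_1$ is cyclic and $I/\fc_1\cong(I_2/\fc_2)(-D)$. So $I$ is Gorenstein of height $g$ and is generated by $2g-1$ forms of degree $\delta$. We have $\delta_2=\delta_3=\delta'$, $p_1=p_3=1$ and $p_2=(1+Dt)^{g-1}$, whence
$$
\Lambda=\frac{1-\delta^gt^g}{1-\delta t}+t^g\,\frac{\delta'\delta^{g-1}-(\delta')^g(1+Dt)^{g-1}}{1-\delta't}.
$$
Since $\delta-\delta'(1+Dt)=D(1-\delta't)$, Theorem~\ref{thmA} gives
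$$
e(\sF(I))\le D^{d-1}\sum_{i=0}^{g-2}(g-1)^{g-2-i}(g-2)^{i+1}\binom{i}{d-1-g},
$$
with equality if and only if $\dim B\le d-2$. For $g=3$ this is Corollary~\ref{corB} with $n=5$. For $g=4$ and $d=5,6,7$, the bounds are $38D^4$, $28D^5$ and $8D^6$.
\end{example}

\end{document}
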